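\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{{\bf Convexity of domains of Riemannian manifolds\\ by curve shortening}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{rems}[teo]{Remarks}

\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dimo}{\noindent{\bf Proof: }}

\begin{document}
\maketitle

\section{Introduction}

This paper concerns the geodesics which join two points of an open domain $\D$ (a connected open subset) in a smooth, connected, complete Riemannian manifold $(\M,\la\cdot,\cdot\ra)$. We shall give a short proof of the main theorem of Bartolo, Germinario and S\'anchez \cite{bgs}, including its multiplicity statement, and under weaker assumptions. As in \cite{bgs}, $\D$ is called {\em convex} if any two of its points are joined by a geodesic in $\D$, possibly not unique, which is shortest among the curves joining them in $\D$. We write $H_\phi$ for the Hessian of a function $\phi$, and
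\[
f(x)=\frac12\int_0^1\la\dot x(s),\dot x(s)\ra\,ds
\]
for the action of a curve $x$.

When $\partial\D$ is a smooth boundary, the convexity of $\D$ is decided by the sign of its second fundamental form (see the survey \cite{san}). The following result \cite[Theorem 1.6]{bgs} assumes no regularity of $\partial\D$. It uses instead a sequence of hypersurfaces approaching $\partial\D$, none of which need be convex.

\begin{teo}\label{t1}
Let $\D$ be an open domain of a complete Riemannian manifold $\M$, $\phi$ a positive $\mathcal C^3$ function on $\D$, and $(a_m)$ a sequence decreasing to $0$. Suppose that
\begin{itemize}\itemsep 0pt
\item[(i)] $\phi(x)\to0$ as $x\to\partial\D$,
\end{itemize}
and that every point of $\partial\D$ has a neighbourhood $U$, with constants $a,b>0$ and $M\in\R$, for which
\begin{itemize}\itemsep 0pt
\item[(ii)] $a\le\|\nabla\phi\|\le b$ on $U\cap\D$;
\item[(iii)] the local flow of $\nabla\phi/\|\nabla\phi\|^2$ on $U\cap\D$ has bounded first and second derivatives;
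\item[(iv)] $H_\phi(x)[v,v]\le M\la v,v\ra\phi(x)$ for all $m$, $x\in U\cap\phi^{-1}(a_m)$ and $v\in T_x\phi^{-1}(a_m)$.
\end{itemize}
Then $\D$ is convex. If $\D$ is not contractible, any $p,q\in\D$ are joined by geodesics $x_m:[0,1]\to\D$ with $f(x_m)\to\infty$.
\end{teo}

The proof in \cite{bgs} embeds $\M$ in a Euclidean space and establishes the Palais--Smale condition for the penalized functionals $f+\epsilon\int\phi^{-2}$. Their critical points are projected on the levels $\phi^{-1}(a_m)$ by the flow in {\it (iii)}. Two a priori estimates follow, one for the multipliers and one for the distance to $\partial\D$, and they allow the limit $\epsilon\to0$. Multiplicity comes from Ljusternik--Schnirelman theory. For $\mathcal C^{2,1}$ boundaries, Bartolo, Caponio, Germinario and S\'anchez \cite{bcgs} later gave an argument which needs no embedding and covers Finsler metrics; it retains both the projection and the penalization.

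We shall use none of these tools. Our argument involves only the second fundamental forms of the levels, and it proves the following more general statement.

\begin{teo}\label{t2}
Let $\D$ be an open domain of a complete Riemannian manifold $\M$, and $\phi$ a positive $\mathcal C^2$ function on $\D$ satisfying (i). Suppose that, for every compact $K\subset\M$ and every $\epsilon>0$, there are arbitrarily small $\tau>0$ such that
\begin{equation}\label{hyp}
\nabla\phi(x)\ne0,\qquad H_\phi(x)[v,v]\le\epsilon\,\|\nabla\phi(x)\|\,\la v,v\ra
\end{equation}
for all $x\in K\cap\phi^{-1}(\tau)$ and $v\perp\nabla\phi(x)$. Then both conclusions of Theorem \ref{t1} hold.
\end{teo}

The proof rests on one inequality. Let $d$ be the distance of $\M$ and set
\[
\rho(x)=\min\{1,\,d(x,\M\setminus\D)\}\qquad(\rho\equiv1\ \hbox{ if }\D=\M).
\]
This function is continuous on $\M$, and positive exactly on $\D$.

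\begin{prop}\label{p1}
Under the assumptions of Theorem \ref{t2}, for every compact $K\subset\M$ there is $r\in\,]0,1]$ such that each geodesic $\gamma:[0,1]\to\D$ of length less than $r$, with $\gamma(0)\in K$, satisfies
\begin{equation}\label{key}
\rho(\gamma(s))\ge(1-s)^2\rho(\gamma(0))\qquad\forall s\in[0,1].
\end{equation}
\end{prop}

It follows at once that short arcs in $\D$ can be replaced by their chords. Now shorten a curve from $p$ to $q$ by making such replacements on overlapping intervals, {\em in order, starting from $p$}. Each new vertex is the midpoint of a chord issuing from the previous one, so $\rho\ge4^{-i}\rho(p)$ at the $i$--th vertex. Hence one round of shortening sends a whole sublevel of $f$ into a compact set of curves in $\D$. Both conclusions come from this compactness.

\begin{rems}
{\em (1) Several ingredients are classical. The second variation in Section \ref{s2} is modelled on the concavity of the distance to the boundary of a convex set in nonnegative curvature, due to Cheeger and Gromoll \cite{cg}. The connectedness argument of Lemma \ref{l1} is standard; it appears for regular boundaries in \cite[Section 3]{bcgs}. Shortening by chords is Birkhoff's method \cite{bir} (see \cite{dey} for a recent use in noncompact manifolds), and the spaces of broken geodesics are Morse's \cite[\S\S16--17]{mil}. Our contribution is the estimate (\ref{key}) for these domains and its use to obtain compactness.

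(2) Apart from textbook geometry and topology, we quote only Serre's theorem on the homology of loop spaces. It serves for the multiplicity alone, in the same way as in the classical case $\D=\M$.}
\end{rems}

Proposition \ref{p1} is proved in Section \ref{s2}, and the theorems in Section \ref{s3}. Section \ref{s4} contains an example and a consequence for Lagrangian systems.

\section{Proof of Proposition \ref{p1} and local convexity}\label{s2}

{\bf Proof of Proposition \ref{p1}.} We may assume $\D\ne\M$. On the compact set $K'=\{x\mid d(x,K)\le2\}$ the sectional curvatures are at least $-\kappa$, for some $\kappa\ge1$. Take $r=\kappa^{-1/2}$.

Let $\gamma$ be as in the statement and fix $0<\delta<\rho(\gamma(0))$. The range of $\gamma$ and the closed ball $\overline B(\gamma(0),\delta)$ are compact subsets of $\D$. Choose $\tau$ smaller than the minimum of $\phi$ on them, and such that (\ref{hyp}) holds on $K'\cap\phi^{-1}(\tau)$ with $\epsilon=\delta$. Set
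\[
F=\M\setminus\{x\in\D\mid\phi(x)>\tau\},\qquad u(s)=d(\gamma(s),F),\qquad w(s)=\delta(1-s)^2 .
\]
The set $F$ is closed and, by {\it (i)}, $\partial F\subset\phi^{-1}(\tau)$. Since $F\supset\M\setminus\D$, it suffices to prove $u\ge w$ and then let $\delta\to\rho(\gamma(0))$.

By the choice of $\tau$ we have $u>0$ and $u(0)\ge\delta$. So, if $u\ge w$ fails, $u-w$ has a negative minimum at some $s_0\in\,]0,1[$. Put $l=u(s_0)$, so that $0<l<\delta$, and let $\sigma:[0,l]\to K'$ be a shortest unit speed geodesic from $\gamma(s_0)$ to $F$. Its endpoint $y$ lies on $\phi^{-1}(\tau)$, which is a $\mathcal C^2$ hypersurface near $y$. As $\sigma$ meets it orthogonally from the side $\phi>\tau$,
\[
\dot\sigma(l)=-\nabla\phi(y)/\|\nabla\phi(y)\|.
\]

Write $\dot\gamma(s_0)=Y(0)+\lambda\dot\sigma(0)$, with $Y$ parallel along $\sigma$ and orthogonal to it; then $\|Y\|<r$. Take a $\mathcal C^2$ curve $\beta$ in $\phi^{-1}(\tau)$ with $\beta(s_0)=y$ and $\dot\beta(s_0)=Y(l)$. Differentiating $\phi\circ\beta\equiv\tau$ twice and using (\ref{hyp}), we get
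\begin{equation}\label{end}
\la D_s\dot\beta(s_0),\dot\sigma(l)\ra=\frac{H_\phi(y)[Y(l),Y(l)]}{\|\nabla\phi(y)\|}\le\delta r^2\le\delta .
\end{equation}
For $s$ near $s_0$, join $\gamma(s)$ to $\beta(s)$ by the curve
\[
\sigma_s(t)=\exp_{\sigma(t)}\bigl((1-t/l)A_s(t)+(t/l)B_s(t)\bigr),\qquad t\in[0,l],
\]
where $A_s,B_s$ are the parallel fields along $\sigma$ with $A_s(0)=\exp_{\sigma(0)}^{-1}\gamma(s)$ and $B_s(l)=\exp_y^{-1}\beta(s)$. Its length $L(s)$ is at least $u(s)$, with equality at $s_0$. Thus $L-w$ has a local minimum at $s_0$.

The variation field is $Y+\lambda(1-t/l)\dot\sigma$, whose normal part $Y$ is parallel, and $D_s\dot\gamma=0$. Hence the second variation formula for length and (\ref{end}) give
\[
2\delta=\ddot w(s_0)\le\ddot L(s_0)
=-\int_0^l\la R(Y,\dot\sigma)\dot\sigma,Y\ra\,dt+\la D_s\dot\beta(s_0),\dot\sigma(l)\ra
\le\kappa r^2l+\delta<2\delta,
\]
a contradiction. $\Box$

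\medskip
From now on we take $r=r(K)$ also smaller than the injectivity radius of $\M$ at the points of $K$. By a {\em chord} we mean a geodesic of $\M$ which starts in $K$ and has length less than $r$. Points $x\in K$, $y\in\M$ with $d(x,y)<r$ are joined by exactly one chord. It depends continuously on $(x,y)$, and on any given parameter interval it is the only curve of least action from $x$ to $y$.

\begin{lem}\label{l1}
Under the assumptions of Theorem \ref{t2}:
\begin{itemize}\itemsep 0pt
\item[(a)] a chord with endpoints in $\D$ which is a limit of chords contained in $\D$ is itself contained in $\D$;
\item[(b)] if $x:[t_0,t_1]\to\D$ is continuous, $x(t_0)\in K$ and $d(x(t_0),x(t))<r$ for all $t$, then all the chords from $x(t_0)$ to $x(t)$ are contained in $\D$.
\end{itemize}
\end{lem}
\dimo (a) Inequality (\ref{key}) passes to the limit chord $\gamma$, and gives $\rho(\gamma(s))>0$ for $s<1$.

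(b) The set of those $t$ whose chord lies in $\D$ contains $t_0$. It is open because $\D$ is open, and closed by (a). $\Box$

\begin{rem}\label{r1}
{\em Consider curves in $\D$ whose restrictions to $[t_0,t_1]$ are as in (b). Replacing $x|_{[t_0,t]}$ by its chord, parametrized on $[t_0,t]$, gives a curve in $\D$ which depends continuously on $(x,t)$ in the uniform topology. Letting $t$ run from $t_0$ to $t_1$, we see that the replacement of $x|_{[t_0,t_1]}$ is achieved by a homotopy. For curves of finite action no such replacement increases $f$, and it preserves $f$ only if it leaves the curve unchanged.}
\end{rem}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s3}

Assume the hypotheses of Theorem \ref{t2} and fix $p,q\in\D$. Let $\Omega$ be the space of continuous curves $[0,1]\to\D$ from $p$ to $q$, with the uniform topology. Let $\Omega^c$ be the subspace of absolutely continuous curves with $f\le c$.

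\begin{prop}\label{p2}
For every $c>0$ there are a compact set $C_c\subset\Omega^c$, on which $f$ is continuous, and a continuous map $T_c:\Omega^c\to\Omega^c$, homotopic to the identity, such that
\begin{itemize}\itemsep 0pt
\item[(a)] $f(T_cx)\le f(x)$, with equality only if $x$ is a geodesic;
\item[(b)] $T_c(\Omega^c)\subset C_c$.
\end{itemize}
\end{prop}
\dimo By the Cauchy--Schwarz inequality, a curve of $\Omega^c$ has length at most $\sqrt{2ch}$ on an interval of length $h$. In particular it stays in the compact ball $K=\overline B(p,\sqrt{2c})$. Choose an integer $N\ge2$ with $\sqrt{4c/N}<r(K)$, and put $s_i=i/N$. For $0<i<N$, let $S_i:\Omega^c\to\Omega^c$ replace $x|_{[s_{i-1},s_{i+1}]}$ by its chord, and set
\[
T_c=S_{N-1}\circ\dots\circ S_1 .
\]
By Remark \ref{r1}, $T_c$ is well defined, continuous and homotopic to the identity, and it does not increase $f$. If $f(T_cx)=f(x)$, then every $S_i$ fixes $x$. So $x$ is a geodesic on each of the overlapping intervals $[s_{i-1},s_{i+1}]$, which proves (a).

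Call $z\in\Omega^c$ a {\em polygon} if it is a geodesic on each $[s_{i-1},s_i]$. Its sides are chords, so
\[
f(z)=\frac N2\sum_{i=1}^Nd\bigl(z(s_{i-1}),z(s_i)\bigr)^2,
\]
and $f$ is continuous on polygons. Let $C_c$ be the set of polygons with
\begin{equation}\label{vert}
\rho(z(s_i))\ge4^{-i}\rho(p),\qquad 0\le i<N .
\end{equation}
Any sequence in $C_c$ has a subsequence whose vertices converge in $K$. The sides, of length at most $\sqrt{2c/N}$, then converge uniformly to chords. The limit vertices lie in $\D$ by (\ref{vert}), and so do the limit sides by Lemma \ref{l1}(a). Hence $C_c$ is compact.

Finally, $z=T_cx$ is a polygon. For $0<i<N$, the maps applied after $S_i$ change nothing on $[0,s_i]$. Thus $z(s_i)$ is the midpoint of a chord in $\D$ issuing from $z(s_{i-1})$, and (\ref{key}) gives $\rho(z(s_i))\ge\frac14\rho(z(s_{i-1}))$. This implies (\ref{vert}), and so (b). $\Box$

\medskip
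For the multiplicity we recall Serre's theorem \cite[Chapter IV]{ser}: {\em if $X$ is a simply connected finite dimensional manifold, $\F$ is a field, and the homology over $\F$ of the based loop space of $X$ vanishes in all large degrees, then $H_k(X;\F)=0$ for all $k>0$.} It has the following well--known consequence.

\begin{lem}\label{l2}
If $\Omega$ has finitely many path components and, for every field $\F$, $H_k(\Omega;\F)=0$ for all large $k$, then $\D$ is contractible.
\end{lem}
\dimo The components of $\Omega$ correspond to the elements of $\pi_1(\D)$, and each has the homotopy type of the loop space of the universal covering $X$ of $\D$. So $X$ is acyclic over every field, hence over the integers \cite[Corollary 3A.7]{hat}, and it is contractible by the Hurewicz and Whitehead theorems. A manifold with contractible universal covering has torsion free fundamental group \cite[Proposition 2.45]{hat}. As $\pi_1(\D)$ is finite, it is trivial and $\D=X$. $\Box$

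\medskip
\noindent{\bf Proof of Theorem \ref{t2}.} Take $c$ with $\Omega^c\ne\emptyset$, and let $x$ be a minimum point of $f$ on $C_c$. Then
\[
f(x)\le f(T_cz)\le f(z)\qquad\forall z\in\Omega^c .
\]
The choice $z=x$ shows that $x$ is a geodesic. It has least action among the curves from $p$ to $q$ in $\D$. Parametrizing these with constant speed, we see that it has least length too. So $\D$ is convex.

Suppose now that, for some $c$, all the geodesics in $\Omega$ have $f<c$. We have to show that $\D$ is contractible. Let $P\subset\Omega^c$ be the set of polygons with $f<c$. Their vertices identify $P$ with an open subset of $\D^{N-1}$. We claim that every compact $Z\subset\Omega$ can be deformed, within $\Omega$, into $C_c\cap P$.

The curves of $Z$ are equicontinuous and lie in one compact set. So Remark \ref{r1}, applied on the intervals of a fine subdivision of $[0,1]$, deforms $Z$ into $\Omega^b$ for some $b\ge c$. The compact set $\{x\in C_b\mid f(x)\ge c\}$ contains no geodesic, so on it the continuous function $f-f\circ T_b$ is bounded below by some $\theta>0$. Since $T_b$ takes its values in $C_b$, its iterates satisfy $f\circ T_b^{\,j}<c$ on $\Omega^b$ for $j>1+b/\theta$. Applying $T_b^{\,j}$ and then $T_c$ proves the claim.

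By the claim, each path component of $\Omega$ meets the compact set $C_c$. These components are open, so they are finitely many. Moreover, as cycles have compact support, $H_k(P;\F)\to H_k(\Omega;\F)$ is onto. Hence $H_k(\Omega;\F)=0$ for $k>\dim P$, and Lemma \ref{l2} applies. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{t1}.} Given a compact $K\subset\M$, cover $K\cap\partial\D$ by finitely many open sets $U$ as in the statement, and take constants $a,M>0$ valid for all of them. The part of $K\cap\D$ outside these sets is compact, so it misses $\phi^{-1}(a_m)$ for large $m$. For such $m$, {\it (ii)} and {\it (iv)} give (\ref{hyp}) with $\tau=a_m$ and $\epsilon=Ma_m/a$. Since $a_m\to0$, Theorem \ref{t2} applies. $\Box$

\section{Applications}\label{s4}

{\bf (a) An example.} Neither {\it (iii)} nor the upper bound in {\it (ii)} has been used. A function as in Theorem \ref{t2} may also violate the lower bound, while having no convex level. Consider $\M=\R\times S^1\times\R$ with the metric $dt^2+\cosh^2t\,d\vartheta^2+dz^2$, and let $\D=\{t>0,\,z>0\}$, $\phi=tz$. Then $\|\nabla\phi\|^2=t^2+z^2\ge2\phi$ and
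\[
H_\phi[v,v]=2\,dt(v)\,dz(v)+z\sinh t\cosh t\,d\vartheta(v)^2 .
\]
The gradient tends to $0$ at the corner $t=z=0$, and $H_\phi[\partial_\vartheta,\partial_\vartheta]>0$ on every level. However, $dt(v)\,dz(v)\le0$ for $v\perp\nabla\phi$, so for these vectors
\[
H_\phi[v,v]\le\phi\,\la v,v\ra\le\sqrt{\phi/2}\;\|\nabla\phi\|\,\la v,v\ra ,
\]
and Theorem \ref{t2} applies.

\medskip
\noindent{\bf (b) Trajectories of Lagrangian systems.} The same hypotheses can be dropped from the application in \cite[Section 4]{bgs}. Let $\phi$ satisfy {\it (i)}, {\it (iv)} and the lower bound in {\it (ii)}. Let $V$ be a smooth function on $\M$ and $E>\sup_\D V$ a real number. Suppose that $\la\nabla\phi,\nabla V\ra\ge-M'\phi$ on the sets $U\cap\phi^{-1}(a_m)$, with $M'$ depending only on $U$. The factor $E-V$ extends from $\D$ to a smooth function on $\M$ with a positive lower bound, so the Jacobi metric $(E-V)\la\cdot,\cdot\ra$ extends to a complete one. For this metric the Hessian of $\phi$ on vectors $v\perp\nabla\phi$ is
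\[
H_\phi[v,v]-\frac{\la\nabla\phi,\nabla V\ra}{2(E-V)}\,\la v,v\ra ,
\]
so the three assumptions on $\phi$ persist. Hence any two distinct points of $\D$ are joined in $\D$ by a solution of $D_s\dot x=-\nabla V(x)$ with energy $E$, and by infinitely many if $\D$ is not contractible.

\end{document}
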